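\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Log canonical models]{Log canonical models of singular pairs,\\ one center at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Odaka and Xu that a normal pair
$(X,\Delta)$ with $K_X+\Delta$ $\Q$-Cartier has a log canonical model. The
argument is an induction on the number of log canonical centers. It uses neither
the theorem of Birkar and Hacon--Xu on which the earlier proofs rest, nor the
gluing theory behind that theorem.
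\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over an algebraically closed field of characteristic
zero. A normal surface singularity can be made log canonical in a preferred way:
one gives coefficient one to the exceptional curves of a log resolution, and
contracts curves until the log canonical divisor becomes relatively ample. The
corresponding object for a pair of any dimension is its \textit{log canonical
model} (see \eqref{d-lc}), also called its log canonical modification. To
construct it one has to show that a relative log canonical ring is finitely
generated. Because of the coefficients equal to one, this is not covered by the
minimal model program (MMP) of \cite{BCHM10}. The aim of this note is a simpler
proof of the following result.

\begin{theorem}[Odaka--Xu \cite{OX12}]\label{t-main}
Let $X$ be a normal variety and $\Delta$ a $\Q$-divisor with coefficients in
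$[0,1]$ such that $K_X+\Delta$ is $\Q$-Cartier. Then $(X,\Delta)$ has a log
canonical model.
\end{theorem}

Odaka and Xu reduce \eqref{t-main} to the existence theorem for good minimal
models of Birkar \cite[1.4]{Birkar12} and Hacon--Xu \cite[1.1]{HX13}. Fujino and
Hashizume \cite{FH23} obtain a more general statement by a quicker reduction to
a later theorem of the same kind. In both cases most of the work lies in the
quoted theorem. Its proof is an induction on the dimension, in which
semi-ampleness has to be passed from the components of the reduced boundary to
their union. This is done by Koll\'ar's gluing theory \cite{Kol13}, or by the
semi-ampleness theorem for semi-log-canonical pairs of \cite{FG14} (see
\cite[Section 1.2]{Landi26} for a comparison). Birkar's version also needs the
ACC for log canonical thresholds. One can also approach \eqref{t-main} through
the general minimal model and abundance conjectures, proofs of which have been
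announced in \cite{OAI26a,OAI26b}. None of these results is used here.

Our observation is that the gluing problem almost disappears if the log
canonical centers in $X$ are removed \textit{one at a time}. Let $C$ be a minimal
one. We lower the boundary by $tP$, where $P$ is a divisor lying over $C$ only.
The new pair need not be klt, but it has fewer centers, so its log canonical ring
is finitely generated by induction. When $t$ tends to $0$, all the difficulty is
on $P$, and every stratum of $P$ maps \textit{onto} $C$. For this reason the
canonical bundle formula applies to each stratum, and sections on the components
of $P$ can be matched by taking the coefficients of a minimal polynomial. The
torsion-free theorem then lifts them, whatever the other centers are.

The main inputs are thus \cite{BCHM10}, the canonical bundle formula and the
torsion-free theorem. They are recalled in \eqref{t-known} and \eqref{t-tf}.
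From \cite{Birkar12} and \cite{HX13} we take only the preliminary facts in
\eqref{t-known}, which do not depend on the main theorems of those papers.

Several of the individual steps are adapted from earlier work. The decomposition
$P+D$ below and the sequence of models in \eqref{l-models} follow a method of
\cite[Section 5]{BCHM10} and \cite{Birkar10}, in the form given to it in
\cite{Has19,HH20}. Lemma \ref{l-term} is a case of Shokurov's special termination
(cf.\ \cite{Fujino07}). We prove it by combining a uniform estimate for
discrepancies, in the spirit of \cite{HW26}, with a device from the proof of the
base point free theorem in \cite{Ambro03,Fujino11}. Symmetric functions were used
to match sections in \cite{Fujino00}. The perturbation of the boundary in Section
\ref{s-models} is a variant of the one in \cite{OX12}.

\section{Log canonical rings}\label{s-rings}

In this section we work over $\mathbb{C}$. Divisors have rational coefficients,
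and $a(w;Z,B)$ is the \textit{log} discrepancy of a divisorial valuation $w$. A
pair $(Z,B)$ is \textit{log smooth} if $Z$ is smooth and $B$ has simple normal
crossing support and coefficients in $[0,1]$. The \textit{strata} of a dlt pair
$(Z,B)$ are its log canonical centers, i.e., the irreducible components of
intersections of components of $\lfloor B\rfloor$. We do not count $Z$ itself.
If $Z$ is normal and projective over an affine variety, we put
$$R(Z,L)=\bigoplus_{m\ge 0}H^0(Z,mL),\qquad
H^0(Z,mL)=\{f \mid \Div(f)+mL\ge 0\}\cup\{0\}.$$
Finite generation of this ring can be tested on any Veronese subring, so it
depends only on the $\Q$-linear equivalence class of $L$.

\begin{Def}\label{d-adm}
Let $g\colon Z\to X$ be a projective birational morphism onto a normal affine
variety, and let $(Z,B)$ be log smooth. The images in $X$ of the strata are
called the \textit{centers} of $(Z,B)$. We say that $(Z,B)$ is
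\textit{admissible} if there are a divisor $L\sim_{\Q}K_Z+B$ and a dense open set
$X^0\subset X$ such that
\begin{enumerate}
\item $X^0$ meets every center, and
\item over $X^0$, the divisor $L$ is effective and $g$-exceptional.
\end{enumerate}
\end{Def}

We will show that admissible pairs have finitely generated log canonical rings.
Besides the negativity lemma \cite[3.39]{KM98}, we use three standard facts on
singularities.
\begin{enumerate}
\item[(a)] A stratum $V$ of a dlt pair $(Z,B)$ is normal, and adjunction
$(K_Z+B)|_V=K_V+B_V$ gives a dlt pair whose strata are the strata of $(Z,B)$
strictly contained in $V$. The coefficients of $B_V$ lie in a set which satisfies
the descending chain condition and depends only on $\dim Z$ and the coefficients
of $B$ (\cite[4.16, 4.19]{Kol13}, \cite{Fujino07}).
\item[(b)] A klt pair has only finitely many divisorial valuations of log
discrepancy less than $1$ (\cite[2.36]{KM98}).
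\item[(c)] Let $d=\dim V$, let $B_V\ge 0$, and let $H_0,\dots,H_d$ be effective
integral $\Q$-Cartier divisors. If $(V,B_V+\sum H_i)$ is log canonical, then the
$H_i$ have no common point. (For Cartier divisors this is \cite[13.2]{Fujino11}.
One reduces to that case by index one covers \cite[5.19, 5.20]{KM98}.)
\end{enumerate}
We also need the following two known theorems.

\begin{theorem}\label{t-known}
Let $(Z,B)$ be a dlt pair and $Z\to X$ a projective surjective morphism with
connected fibers onto a normal affine variety. Assume that $K_Z+B\sim_{\Q}0$ on
the generic fiber, as is always the case if $Z\to X$ is birational.
\begin{enumerate}
\item If every stratum dominates $X$, then $R(Z,K_Z+B)$ is finitely generated.
\item If $Z$ is $\Q$-factorial and $R(Z,K_Z+B)$ is finitely generated, then some
$(K_Z+B)$-MMP over $X$ ends with a model whose log canonical divisor is
semi-ample.
\end{enumerate}
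\end{theorem}

\begin{proof}
(1) We apply the canonical bundle formula of Fujino--Mori \cite{FM00}, which
extends to dlt pairs by \cite{Fujino04} (see \cite[2.1]{HX13} for the relative
statement, and compare \cite[3.7]{FG17}). It gives a projective birational
morphism $Y\to X$, a log smooth pair $(Y,B_Y)$ and a divisor $J$, nef over $X$,
such that $R(Z,K_Z+B)$ and $R(Y,K_Y+B_Y+J)$ have a common Veronese subring.
Moreover $\lfloor B_Y\rfloor=0$, as no stratum is vertical. Since $Y\to X$ is
birational, $J$ is also big over $X$. So $B_Y+J$ is $\Q$-linearly equivalent to a
klt boundary, and \cite[1.2]{BCHM10} applies.

(2) This is \cite[1.5]{Birkar12}; see also \cite[2.9, 2.12]{HX13}. It is a
consequence of \cite{BCHM10} and the negativity lemma, the point being that an
MMP over $\Proj R(Z,K_Z+B)$ contracts the fixed part.
\end{proof}

\begin{theorem}[{\cite[3.2]{Ambro03}, \cite[6.3]{Fujino11}}]\label{t-tf}
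Let $(W,\Gamma)$ be log smooth and projective over an affine variety $X$, and let
$A$ be a Cartier divisor such that $A-K_W-\Gamma$ is semi-ample. If
$u\in\cO(X)$ vanishes identically neither on $W$ nor on any stratum, then
multiplication by $u$ is injective on $H^1(W,\cO_W(A))$.
\end{theorem}

The next lemma is all the gluing that we need.

\begin{lemma}\label{l-glue}
Let $(W,T)$ be log smooth and projective over an affine variety $X$, with
$T=\sum T_i$ reduced. Assume that all strata have the same image $C\subset X$.
Let $L$ be a Cartier divisor on $W$ which is zero over a neighborhood of the
generic point $\eta$ of $C$. If every $L|_{T_i}$ is base point free, then $L|_T$
is semi-ample.
\end{lemma}

\begin{proof}
We may assume that $T$ is connected. Since all strata dominate $C$, the fiber
$T_\eta$ is connected too. Hence $\kappa=H^0(T_\eta,\cO)$ is a field and
$\bar T=T_\eta\times_\kappa\bar\kappa$ is connected.

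Let $V$ be a stratum. Each $s\in H^0(V,mL)$ is a regular function on $V_\eta$, so
it lies in the finite field extension $H^0(V_\eta,\cO)$ of $\kappa$. A closed
point $x\in\bar T$ lying on $V$ therefore defines an embedding
$$R(V,L)\hookrightarrow\bar\kappa[z],\qquad s\mapsto s(x)z^m.$$
Let $R_x$ be the integral closure of the image in $\bar\kappa[z]$. If $V'$ is the
smallest stratum through $x$, then $R(V',L)$ is finite over $R(V,L)$, because
$L|_V$ is base point free. So $R_x$ does not depend on the choice of $V$. Taking
$V=T_i$, we see that $R_x$ is constant on each irreducible component of $\bar T$.
By connectedness it is one ring $\bar R$ for all $x$. In particular $\bar R$ is
stable under $\mathrm{Gal}(\bar\kappa/\kappa)$.

Given a point of $T_i$, choose a section $s\in H^0(T_i,L)$ not vanishing there,
and let
$$s^e+c_1s^{e-1}+\dots+c_e=0,\qquad c_j\in\kappa,$$
be its minimal equation over $\kappa$. We have $s'z\in\bar R$ for every conjugate
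$s'$ of $s$. Hence $c_jz^j\in\bar R$, i.e., $c_jz^j$ is integral over $R(T_l,L)$
for every $l$. As $T_l$ is normal, this gives $c_j\in H^0(T_l,jL)$. These
sections agree on the intersections of the $T_l$, since they do so over $\eta$.
Thus $c_j$ is a section of $jL|_T$. By the equation above, one of the sections
$c_j$ does not vanish at the given point.
\end{proof}

\begin{theorem}\label{t-fg}
If $(Z,B)$ is admissible, then $R(Z,K_Z+B)$ is finitely generated.
\end{theorem}

\begin{proof}
We use induction on the number of centers. If there is none, $(Z,B)$ is klt and
\cite[1.2]{BCHM10} applies. Otherwise fix a center $C$ which is minimal under
inclusion, and a nonzero $u\in\cO(X)$ which vanishes identically on $C$ but on no
other center.

We may assume that $B+\Div(u)$ has simple normal crossing support. Indeed, take a
log resolution $\pi\colon Z'\to Z$ of this divisor and write
$K_{Z'}+B'=\pi^*(K_Z+B)+E$, where $B',E\ge0$ have no common component. Then
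$(Z',B')$ has the same centers and the same log canonical ring, and it is
admissible with respect to $\pi^*L+E$ and $X^0$.

On $Z$, write
$$\Div(u)=P+D,$$
where $P$ is the part supported on $\lfloor B\rfloor$. Then $D$ contains no
stratum, so a stratum lies in $\Supp P$ if and only if its image is $C$. Let
$t>0$ be small and rational. The pair $(Z,B+tD)$ is log smooth, with
$\lfloor B+tD\rfloor=\lfloor B\rfloor$. The pair $(Z,B-tP)$ has lost the center
$C$, and it is admissible with respect to $L-tP$ and $X^0\setminus C$. Since
$D\sim-P$, the induction hypothesis shows that $R(Z,L+tD)$ is finitely generated.
It remains to let $t$ tend to $0$.

\begin{lemma}\label{l-models}
There are rational numbers $t_1>t_2>\cdots$ tending to $0$ and birational
contractions
$$Z\dashrightarrow Z_1\dashrightarrow Z_2\dashrightarrow\cdots$$
of varieties projective over $X$ with the following properties. Here the
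subscript $k$ denotes push-forward to $Z_k$.

{\rm (i)} $(Z_k,B_k+t_kD_k)$ is $\Q$-factorial and dlt, and $L_k+t_kD_k$ is
semi-ample.

{\rm (ii)} $R(Z_k,L_k)=R(Z,L)$, and $L_k=0$ over $X^0$.

{\rm (iii)} $Z_k\dashrightarrow Z_{k+1}$ is a finite, possibly empty, sequence of
$(L+t_{k+1}D)$-flips, all of which are isomorphisms over $X^0$.

{\rm (iv)} Every stratum of $(Z_k,B_k)$ maps onto a center of $(Z,B)$, and none
lies in $\Supp D_k$. A stratum maps onto $C$ if and only if it lies in
$\Supp P_k$.
\end{lemma}

\begin{proof}
Start with any sequence of small rational numbers $t_k$ decreasing to $0$. By
\eqref{t-known}(2), there is a $(K_Z+B+t_kD)$-MMP $Z\dashrightarrow Z'_k$ which
makes $L+t_kD$ semi-ample. As $g$ is birational and $X$ is affine, $L$ is
$\Q$-linearly equivalent to some $L^+\ge 0$, and only components of $L^+ +D$ can
be contracted. After passing to a subsequence, all these programs contract the
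same divisors. Then the $Z'_k$ are isomorphic in codimension one. Put $Z_1=Z'_1$.

We check (ii) for $Z_1$. If $\Div(f)+mL\ge0$ holds on $Z_1$, then
$\Div(f)+m(L+t_kD)\ge0$ holds on $Z'_k$, and hence on $Z$. Letting $k\to\infty$
gives $R(Z_1,L_1)\subset R(Z,L)$, and the other inclusion is clear. Next,
$L-t_kP$ is nef on $Z'_k$, and $L$ is effective and exceptional over $X^0$. The
negativity lemma gives $0\le L\le t_kP$ over $X^0$, first on $Z'_k$ and then on
$Z_1$. So $L_1=0$ over $X^0$. Now (ii) follows for every model isomorphic to
$Z_1$ in codimension one.

Suppose that $Z_k$ has been constructed. It is isomorphic to $Z'_{k+1}$ in
codimension one, so $L_k+t_{k+1}D_k$ has a finitely generated ring and no divisor
in its stable base locus. Thus the MMP given by \eqref{t-known}(2) for
$(Z_k,B_k+t_{k+1}D_k)$ consists of flips. Let $Z_{k+1}$ be its outcome. Over
$X^0$ we have $L_k=0$ and $D_k$ is nef, so nothing is flipped there. This gives
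(i) and (iii).

Log discrepancies do not decrease in an MMP, nor when $t$ is lowered. So a
valuation of log discrepancy zero for $(Z_k,B_k+t_kD_k)$ has log discrepancy zero
for $(Z,B+t_1D)$. Hence strata map onto centers. By (i), $D_k$ contains no
stratum. The rest of (iv) follows from $\Div(u)=P_k+D_k$.
\end{proof}

By (iii) and (iv), the strata of the different $Z_k$ correspond to each other.
Fix a stratum $V_1\subset\Supp P_1$, and let $(V_k,B_{V_k})$ be its transform on
$Z_k$, with the boundary obtained from $B_k$ by adjunction. It lies in the
support of neither $L_k$ nor $D_k$. For a divisorial valuation $w$ of its
function field, we abbreviate
$$w(L_k)=w(L_k|_{V_k}),\qquad w(D_k)=w(D_k|_{V_k}),\qquad
a_k(w)=a(w;V_k,B_{V_k}).$$
The divisors $K_{Z_k}+B_k-L_k$ are $\Q$-linearly trivial, so the pairs
$(Z_k,B_k-L_k)$ are crepant to each other. By adjunction,
\begin{equation}\label{e-crep}
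a_k(w)+w(L_k)\quad\text{does not depend on $k$.}
\end{equation}
Since $L_k+t_kD_k$ is nef, we can apply the negativity lemma on the normalized
graph of $Z_j\dashrightarrow Z_k$ and restrict to the transform of $V_1$. We get
\begin{equation}\label{e-neg}
w(L_k)+t_kw(D_k)\le w(L_j)+t_kw(D_j)\quad\text{for all $j$ and $k$.}
\end{equation}
For two consecutive indices, taken in both orders, this reads
$$t_{k+1}\bigl(w(D_{k+1})-w(D_k)\bigr)\le w(L_k)-w(L_{k+1})
\le t_k\bigl(w(D_{k+1})-w(D_k)\bigr).$$
As $t_k>t_{k+1}>0$, the sequences $w(D_k)$, $-w(L_k)$ and $a_k(w)$ are all
non-decreasing.

\begin{lemma}\label{l-term}
For $k\gg0$, the divisor $L_k|_{V_k}$ is semi-ample, and the flipping loci in
$Z_k\dashrightarrow Z_{k+1}$ are disjoint from the transforms of $V_k$.
\end{lemma}

\begin{proof}
We may assume the lemma for the strata strictly contained in $V_1$. After
dropping finitely many models and renumbering, each $Z_1\dashrightarrow Z_k$ is
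then an isomorphism near $\lfloor B_{V_1}\rfloor$.

We first arrange that
\begin{equation}\label{e-stable}
w(L_k)=w(L_1)\quad\text{whenever $w$ is a prime divisor on $V_k$.}
\end{equation}
If this fails for $w$ and $k$, then $a_1(w)<a_k(w)\le1$, and the center of $w$ on
$V_1$ lies in the klt locus $V_1\setminus\lfloor B_{V_1}\rfloor$. By (b), there
are finitely many such $w$ in all. If one of them is a divisor on infinitely many
$V_k$, then the non-increasing sequence $1-a_k(w)$ is infinitely often a
coefficient of $B_{V_k}$. By (a) it is eventually constant. So \eqref{e-stable}
holds after dropping finitely many more models.

All strata of $(V_1,B_{V_1})$ map onto $C$, and
$K_{V_1}+B_{V_1}\sim_{\Q}L_1|_{V_1}$ is trivial over $X^0$. Hence
\eqref{t-known}(1) applies to $V_1\to\Spec H^0(V_1,\cO)$. Take a small
$\Q$-factorial dlt model of $(V_1,B_{V_1})$ (cf.\ \cite[1.37]{Kol13}), and run
the MMP of \eqref{t-known}(2) on it. Call the outcome $(\bar V,\bar B)$, and let
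$\bar L$ and $\bar D$ be the transforms of $L_1|_{V_1}$ and $D_1|_{V_1}$. Then
$\bar L$ is semi-ample, $R(\bar V,\bar L)=R(V_1,L_1|_{V_1})$, and
$a(w;\bar V,\bar B)+w(\bar L)$ equals the number in \eqref{e-crep}. This MMP
changes nothing over $X^0$, and the strata of $(\bar V,\bar B)$ still map onto
$C$. So $\bar D$ contains none of them, and $(\bar V,\bar B+\epsilon\bar D)$ is
log canonical for some $\epsilon>0$.

Let $q\colon U\to\bar V$ be a resolution which also maps to $V_k$, and let $M$ be
the pull-back to $U$ of the nef divisor $(L_k+t_kD_k)|_{V_k}$. By \eqref{e-neg}
with $j=1$, we have $q_*M\le\bar L+t_k\bar D$. The negativity lemma gives
$M\le q^*(\bar L+t_k\bar D)$. Since $D_k\ge0$, we conclude that
\begin{equation}\label{e-unif}
w(L_k)-w(\bar L)\le t_k\,w(\bar D)\quad\text{for all $w$ and $k$.}
\end{equation}

Put $d=\dim V_1$, and fix $m>0$ such that $mL_1$ is Cartier and $m\bar L$ is base
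point free. Choose general $f_0,\dots,f_d\in H^0(\bar V,m\bar L)$ and put
$\bar H_i=\Div(f_i)+m\bar L$. By Bertini's theorem,
$(\bar V,\bar B+\epsilon\bar D+\sum\bar H_i)$ is log canonical. On $V_k$, the
$\Q$-Cartier divisors $H_i=\Div(f_i)+mL_k|_{V_k}$ are effective and integral by
\eqref{e-stable}. With $r=1+(d+1)m$, it follows from \eqref{e-crep} and
\eqref{e-unif} that
\begin{align*}
a\bigl(w;V_k,B_{V_k}+\textstyle\sum H_i\bigr)
&=a\bigl(w;\bar V,\bar B+\textstyle\sum\bar H_i\bigr)
 -r\bigl(w(L_k)-w(\bar L)\bigr)\\
&\ge a\bigl(w;\bar V,\bar B+rt_k\bar D+\textstyle\sum\bar H_i\bigr).
\end{align*}
From now on let $k$ be so large that $rt_k\le\epsilon$. Then
$(V_k,B_{V_k}+\sum H_i)$ is log canonical, and by (c) the $H_i$ have no common
point. Thus $mL_k|_{V_k}$ is Cartier and generated by $f_0,\dots,f_d$, which
proves the first assertion.

In particular $m\,w(L_k)=-\min_iw(f_i)$ no longer depends on $k$. As $w(D_k)$ is
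non-decreasing, the value of $w$ on $L+t_{k+1}D$ does not drop from $Z_k$ to
$Z_{k+1}$. Now consider one of the flips in between. On its normalized graph, the
pull-back of $L+t_{k+1}D$ from the source exceeds the pull-back from the target
by an effective divisor. By \cite[3.39(2)]{KM98}, this divisor contains the whole
preimage of the flipping locus. So the value of $w$ never increases under such a
flip, and it drops if the center of $w$ lies in the flipping locus. Hence no $w$
has its center there. The transform of $V_k$ is not contained in the flipping
locus, so it must be disjoint from it.
\end{proof}

Apply \eqref{l-term} to the components of $P_1$. For $k\gg0$, no flipping locus
meets the transform of $P$. On the other hand, a curve contracted in the first
flip of $Z_k\dashrightarrow Z_{k+1}$ is negative on $L_k-t_{k+1}P_k$ and
non-negative on $L_k-t_kP_k$. It is therefore negative on $P_k$, and lies in
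$\Supp P_k$. So there are no flips at all for $k\gg0$.

Fix such a large $k$. Then $L_k$ is semi-ample on each component of $P_k$, and
$L_k-t_jP_k$ is semi-ample for all $j\ge k$. The second property shows that the
stable base locus of $L_k$ lies in $\Supp P_k$. We finish by showing that it is
empty.

As $(Z_k,B_k)$ is dlt, it has a projective log resolution $\mu\colon W\to Z_k$
which is an isomorphism over the generic points of the strata. All
$\mu$-exceptional divisors then have positive log discrepancy. Let $T$ be the
birational transform of $\Supp P_k$. All strata of $(W,T)$ map onto $C$, so by
\eqref{l-glue} there is $m>0$ such that $mL_k$ is Cartier and $m\mu^*L_k|_T$ is
base point free. For $t=t_j$ with $j\gg0$ we can write
$$\mu^*\bigl(K_{Z_k}+B_k+(m-1)tP_k\bigr)=K_W+T+\Gamma-E,$$
where $E\ge0$ is integral and $\mu$-exceptional, $(W,\Gamma)$ is log smooth, and
$\lfloor\Gamma\rfloor=\mu^{-1}_*\lfloor B_k\rfloor-T$. Put $A=m\mu^*L_k+E-T$.
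Then
$$A-K_W-\Gamma\sim_{\Q}(m-1)\mu^*(L_k-tP_k)$$
is semi-ample. The strata of $(W,\Gamma)$ map onto centers other than $C$, so
multiplication by $u$ is injective on $H^1(W,\cO_W(A))$ by \eqref{t-tf}. But $u$
vanishes on $T$. Hence the second map in the exact sequence
$$H^0(W,\cO_W(A+T))\to H^0(T,\cO_T(A+T))\to H^1(W,\cO_W(A))$$
is zero. The first term is $H^0(Z_k,mL_k)$, and $E$ contains no component of $T$.
It follows that every section of $m\mu^*L_k|_T$ comes from $H^0(Z_k,mL_k)$. So
$mL_k$ has no base point on $\mu(T)=\Supp P_k$. Therefore $L_k$ is semi-ample,
and $R(Z,L)=R(Z_k,L_k)$ is finitely generated.
\end{proof}

\section{Log canonical models}\label{s-models}

\begin{Def}\label{d-lc}
Let $X$ be a normal variety and $\Delta$ a $\Q$-divisor with coefficients in
$[0,1]$. For a projective birational morphism $Y\to X$ from a normal variety, let
$\Delta_Y$ be the sum of the birational transform of $\Delta$ and the reduced
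exceptional divisor. We call $(Y,\Delta_Y)$ a \textit{log canonical model} of
$(X,\Delta)$ if it is log canonical and $K_Y+\Delta_Y$ is ample over $X$.
\end{Def}

Let $(X,\Delta)$ be as in \eqref{t-main}, and let $N\subset X$ be the closed set
where it is not log canonical. It has codimension at least two. Choose a
projective log resolution $g\colon Z\to X$ such that $g^{-1}(N)$ is a divisor,
and write
$$K_Z+\Delta_Z=g^*(K_X+\Delta)+F-G,$$
where $F,G\ge0$ are exceptional and have no common component. Then
$N=g(\Supp G)$. Let $E$ be the sum of the components of $g^{-1}(N)$ which do not
occur in $G$. To obtain an admissible pair we have to lower the boundary along
both $G$ and $E$. The next lemma allows us to do this without losing track of the
ring.

\begin{lemma}\label{l-izumi}
Assume that $X$ is affine. There is a rational number $c>0$ such that for all
$r\ge0$ and all nonzero $f\in\cO(X)$, the inequality $\Div(f)\ge rG$ on $Z$
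implies $\Div(f)\ge r(G+cE)$.
\end{lemma}

\begin{proof}
By the Izumi--Rees theorem (\cite{Rees89}, see also \cite{HS01}), if two
divisorial valuations $v,v'$ have the same center $\xi$ on a normal variety $X$,
then $v'\ge c_0v$ on $\cO_{X,\xi}$ for some $c_0>0$. Let $E_0$ be a component of
$E$, and $\xi\in N$ the generic point of $g(E_0)$. Choose a scheme point of
$\Supp G$ over $\xi$, and let $v$ be the order of vanishing at this point of $Z$.
Then $v(G)>0$, and
$\mathrm{ord}_{E_0}(f)\ge c_0\,v(f)\ge r\,c_0\,v(G)$. As $E$ has finitely many
components, the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{t-main}]
We claim that the $\cO_X$-algebra
$$\mathcal{R}=\bigoplus_{m\ge0}g_*\cO_Z\bigl(\lfloor m(F-G)\rfloor\bigr)$$
is of finite type, and that $Y=\Proj_X\mathcal{R}$ is a log canonical model. Both
assertions are local on $X$, and are unaffected by extensions of algebraically
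closed fields. So we may assume that $X$ is affine, that $K_X+\Delta\sim_{\Q}0$,
and, by the Lefschetz principle, that the ground field is $\mathbb{C}$.

Take $c$ as in \eqref{l-izumi} and a small rational $\epsilon>0$, and put
$$B=\Delta_Z-\epsilon(G+cE),\qquad L=F-G-\epsilon(G+cE)\sim_{\Q}K_Z+B.$$
The pair $(Z,B)$ is log smooth, and none of its strata lies in
$\Supp(G+E)=g^{-1}(N)$. Over $X\setminus N$ we have $L=F$. Thus $(Z,B)$ is
admissible, and $R(Z,L)$ is finitely generated by \eqref{t-fg}.

Let $I_r\subset\cO(X)$ be the ideal of functions with $\Div(f)\ge rG$. Since $L$
and $F-G$ are exceptional, the sections of their multiples are regular functions
on $X$. Since $G$ has no component in common with $F+E$, we get
$$H^0(Z,m(F-G))=I_m,\qquad H^0(Z,mL)\subset I_{(1+\epsilon)m},$$
and the inclusion is an equality by \eqref{l-izumi}. So $R(Z,F-G)$ and $R(Z,L)$
have a common Veronese subring, up to regrading. Hence $\mathcal{R}$ is of finite
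type.

By \eqref{t-known}(2), some $(K_Z+\Delta_Z)$-MMP over $X$ ends with a dlt pair
$(Z',\Delta_{Z'})$ such that $K_{Z'}+\Delta_{Z'}$ is semi-ample. This divisor
defines a birational morphism $h\colon Z'\to Y$, and it is the pull-back of
$K_Y+h_*\Delta_{Z'}$, which is ample over $X$. In particular
$(Y,h_*\Delta_{Z'})$ is log canonical. Finally, $Z\dashrightarrow Y$ extracts no
divisor, so $h_*\Delta_{Z'}=\Delta_Y$.
\end{proof}

\end{document}
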